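\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\qsrc}{q_{\mathrm{src}}}
\newcommand{\qtgt}{q_{\mathrm{tgt}}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\abort}{\mathsf{abort}}
\newcommand{\halt}{\mathsf{halt}}

\title{Short proofs for soundness of reset workflow nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

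\begin{document}
\maketitle

\begin{abstract}
Reset workflow nets model processes whose activities can be cancelled.
Blondin, Finkel, Hofman, Mazowiecki and Offtermatt proved that
generalised soundness of these nets is undecidable. They also proved
that, for every $k$, some property decidable in Ackermannian time lies
between generalised soundness and up-to-$k$ soundness.

We give short proofs of both theorems. Undecidability follows from a
direct encoding of Minsky machines and one inductive invariant. Our
in-between property is a finite list of coverability queries read off
the state equation. Its analysis needs neither Petri net reachability
nor any theorem on workflow nets without resets. We also observe that
every in-between property is Ackermann-hard.
\end{abstract}

\section{Introduction}

A \emph{workflow net} is a Petri net that describes how the cases of a
process, such as orders or insurance claims, are handled~\cite{Aal97}.
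Each case enters as a token in an initial place $i$, and should
eventually leave as a token in a final place $f$. In a \emph{reset}
workflow net, transitions may also empty places, which models
cancellation.

\subsection{Soundness}

A net is \emph{$k$-sound} if every execution that starts with $k$ cases
can be continued until exactly $k$ tokens remain, all in $f$. It is
\emph{up-to-$k$ sound} if this holds for any number of cases up to $k$,
and \emph{generalised sound} if it holds for any number of cases.

Without resets, generalised soundness is decidable~\cite{HSV04}, and
in fact PSPACE-complete~\cite{BMO22}. With resets, $1$-soundness has
long been known to be undecidable~\cite{AHH09,AHH11}. The status of
generalised soundness was settled by Blondin et al.~\cite{BFHMO24}, who
showed that it is undecidable too. They further constructed, for each
$k$, a decidable \emph{$k$-in-between} property: one that follows from
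generalised soundness and implies up-to-$k$ soundness. Once $k$ exceeds
a computable threshold that depends on the net, their property
coincides with up-to-$k$ soundness. To our knowledge, theirs are the
only earlier proofs of these results.

\subsection{Our contribution}

We reprove the three results, with the same complexity bounds.

For undecidability (Theorem~\ref{thm:undec}), the reduction
of~\cite{BFHMO24} first simulates bounded counters by means of budget
places. It then takes a witness of unsoundness with the fewest cases,
factorises its run twice, and counts transitions in the factors. We let
each increment open a case and each decrement close one. No budget
places are needed, and the analysis of runs is replaced by an invariant
that is checked one transition at a time.

The in-between property of~\cite{BFHMO24} has five conditions. It is
built around a reset-free ``skeleton'', which is shown to be a workflow
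net, using siphons and traps, and then to be generalised sound. Besides
coverability, the argument invokes the algorithm and the small-witness
theorem of~\cite{BMO22}, the Ackermannian bound for Petri net
reachability, and an extension of the latter to infinite target sets.
Our proofs of Theorems~\ref{thm:between} and~\ref{thm:upto} use none of
these. We define a different property, with two conditions:
\begin{enumerate}
\item[(a)] each small solution of the state equation, restricted to the
  places that are never reset, can cover its final marking;
\item[(b)] with at most $k$ cases, the final marking cannot be strictly
  covered.
\end{enumerate}
Covering is additive on places that are never reset, so (a) extends
from small solutions to all solutions, and hence to all reachable
markings. The only results we import are the backward coverability
algorithm and a standard bound on linear Diophantine systems.

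Finally, \cite{BFHMO24} leaves open whether some in-between property
has lower complexity. A variant of our reduction shows that none does
(Proposition~\ref{prop:hard}).

\subsection{Further related work}

Several ingredients of our proofs come from earlier work.
\begin{itemize}
\item Simulating zero-tests by resets, and detecting wrong guesses
  through lost tokens, is classical~\cite{AK76,DFS98,Sch10}. The place
  that counts open cases, and the transitions we call $\start$ and
  $\abort$, are adapted from~\cite{BFHMO24}.
\item Three ideas in Section~\ref{sec:between} are also
  from~\cite{BFHMO24}: ignoring the places that can be reset, emptying
  them with a run that contains every transition, and borrowing extra
  cases to enable a transition. In particular, Steps~1 and~2 in the
  proof of Proposition~\ref{prop:necessary} reprove lemmas of that
  paper.
\item For nets without resets, van Hee, Sidorova and
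  Voorhoeve~\cite{HSV04} used nonredundancy and linear algebra to
  reduce generalised soundness to finitely many markings. Integer
  relaxations of reachability are central to~\cite{BMO22} as well.
\end{itemize}
What we add in Section~\ref{sec:between} is that the algebraic approach
applies directly to the reset net, provided that one asks only for
covering.

\subsection{Paper organization}

Section~\ref{sec:prelim} fixes notation and states the imported
results. Section~\ref{sec:undec} treats undecidability, and
Section~\ref{sec:between} treats in-between soundness.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be a finite set. Vectors over $P$ are added and compared
componentwise. We identify $p \in P$ with its unit vector, so that
$2 \cdot p + q$ is a vector of $\N^P$. For $m \in \N^P$ and
$X \subseteq P$, let $m(X) = \sum_{p \in X} m(p)$ and $|m| = m(P)$. The
vector $m|_X$ agrees with $m$ on $X$ and is zero elsewhere. We regard
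$\N^X$ as the set of vectors of $\N^P$ that are zero outside $X$.

\subsection{Ackermannian complexity}

A quantity is \emph{Ackermannian} if it is at most $\mathrm{Ack}(g(N))$,
where $N$ is the input size, $g$ is primitive recursive and
$\mathrm{Ack}$ is the Ackermann function. Such bounds are closed under
sums, products and composition with primitive recursive functions;
see~\cite{Sch16}.

\subsection{Petri nets}

A \emph{reset Petri net} has a finite set $P$ of \emph{places} and a
finite set $T$ of \emph{transitions}. A transition $t$ \emph{consumes}
a vector $\pre{t} \in \{0,1\}^P$, \emph{resets} a set
$R(t) \subseteq P$, and \emph{produces} a vector
$\post{t} \in \{0,1\}^P$. The places that occur in $\pre{t}$ and
$\post{t}$ are its \emph{input} and \emph{output} places. A
\emph{marking} is a vector of $\N^P$. We write $m \trans{t} m'$ if
\[
  m \ge \pre{t}
  \quad\text{and}\quad
  m' = (m - \pre{t})|_{P \setminus R(t)} + \post{t}.
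\]
This notation extends to sequences $\sigma \in T^*$, and
$m \trans{*} m'$ means that $m \trans{\sigma} m'$ for some $\sigma$.
Let $R(\sigma)$ be the set of places reset by some transition of
$\sigma$. Extra tokens never block a run, and they survive exactly in
the places that it does not reset. That is, by induction on $\sigma$,
for all $v \in \N^P$,
\begin{equation}\label{eq:add}
  m \trans{\sigma} m'
  \quad\Longrightarrow\quad
  m + v \trans{\sigma} m' + v|_{P \setminus R(\sigma)}.
\end{equation}

\subsection{Coverability and linear equations}

A marking $m$ \emph{can cover} $m'$ if $m \trans{*} m''$ for some
$m'' \ge m'$. By~\eqref{eq:add}, this relation is transitive and is
preserved when $m$ is increased. Section~\ref{sec:between} relies on
two classical results. The first is the backward coverability
algorithm~\cite{ACJT00,FS01} with its complexity analysis.

\begin{fact}[\cite{FFSS11,LS21}]\label{fact:cover}
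Given a reset Petri net and a marking $m'$, the finite set of minimal
markings that can cover $m'$ is computable in Ackermannian time.
\end{fact}

\begin{fact}[{\cite[Theorem~1]{Pot91}}]\label{fact:pottier}
Let $A$ be an integer matrix with $d$ rows, such that the absolute
values in each row sum to at most $c$. Every solution of $Ax = 0$ over
$\N$ is a finite sum of solutions $x'$ over $\N$ with
$|x'| \le (1 + c)^d$.
\end{fact}

\subsection{Workflow nets and soundness}

A \emph{reset workflow net} is a reset Petri net with places $i$ and
$f$ such that
\begin{itemize}
\item[(W1)] no transition produces in $i$, and no transition consumes
  from $f$ or resets $f$;
\item[(W2)] each place and transition is reachable from $i$, and can
  reach $f$, in the graph whose edges go from input places to
  transitions and from transitions to output places.
\end{itemize}
By (W2), every transition has an input place and an output place.

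The net is \emph{$k$-sound} if $k \cdot i \trans{*} m$ implies
$m \trans{*} k \cdot f$. It is always $0$-sound, as the zero marking
enables nothing. It is \emph{up-to-$k$ sound} if it is $j$-sound for
all $j \le k$, and \emph{generalised sound} if it is $j$-sound for all
$j$.

\begin{example}\label{ex:small}
Let $t_1$ move a token from $i$ to $p$, and let $t_2$ move a token from
$p$ to $f$ while resetting $p$. This net is $1$-sound. It is not
$2$-sound, since $2 \cdot i \trans{t_1 t_1 t_2} f$.
\end{example}

Tokens in $f$ stay there and have no influence on a run. Hence, in a
$(j + \ell)$-sound net,
\begin{equation}\label{eq:cancel}
  (j + \ell) \cdot i \trans{*} m + \ell \cdot f
  \quad\Longrightarrow\quad
  m \trans{*} j \cdot f.
\end{equation}

The next lemma lets us ignore (W2) when we construct nets.

\begin{lemma}\label{lem:paths}
Consider a reset Petri net with places $i \neq f$ that satisfies
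\textup{(W1)}, and in which every transition has an input place and an
output place. Adding one place and one transition turns it into a reset
workflow net with the same runs from each marking $k \cdot i$.
\end{lemma}

\begin{proof}
Add a place $e$, and a transition $u$ that consumes from all places but
$f$ and produces in all places but $i$. Only $u$ can mark $e$, and $u$
needs a token in $e$, so $u$ never fires. Through $u$, each place is
reachable from $i$ and can reach $f$. Each transition inherits these
two properties from an input place and an output place.
\end{proof}

\section{One invariant yields undecidability}\label{sec:undec}

We begin with the negative result of~\cite{BFHMO24}.

\begin{theorem}\label{thm:undec}
No algorithm decides whether a given reset workflow net is generalised
sound.
\end{theorem}

A \emph{Minsky machine} $\M$ has a finite set $Q$ of states, two
counters $x_1, x_2$ over $\N$, and finitely many instructions of the
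forms $(p, \mathtt{inc}\ x, q)$, $(p, \mathtt{dec}\ x, q)$ and
$(p, \mathtt{zero}\ x, q)$. These move from state $p$ to state $q$
while incrementing counter $x$, decrementing it if it is positive, or
checking that it is zero. Let $C = Q \cup \{x_1, x_2\}$. We write the
configuration with state $q$ and counter values $a, b$ as the vector
$q + a \cdot x_1 + b \cdot x_2 \in \N^C$. In particular, the
configuration $q$ has both counters at zero. Given $\M$ and
$\qsrc, \qtgt \in Q$, it is undecidable whether the configuration
$\qtgt$ is reachable from the configuration $\qsrc$~\cite{Min67}.

Let $\W$ be the net with places $C \cup \{i, r, f\}$ and these
transitions:
\begin{center}
\begin{tabular}{llll}
\toprule
transition & consumes & resets & produces \\
\midrule
$(p, \mathtt{inc}\ x, q)$  & $p + i$     & $\emptyset$ & $q + x + r$ \\
$(p, \mathtt{dec}\ x, q)$  & $p + x + r$ & $\emptyset$ & $q + f$ \\
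$(p, \mathtt{zero}\ x, q)$ & $p$         & $\{x\}$     & $q$ \\
\midrule
$\start$ & $i$         & $C$ & $\qsrc + r$ \\
$\abort$ & $r$         & $C$ & $f$ \\
$\halt$  & $\qtgt + r$ & $C$ & $\qsrc + f$ \\
\bottomrule
\end{tabular}
\end{center}
Every transition preserves the total number of tokens in $\{i, r, f\}$.
Intuitively, $r$ counts the open cases, and each token in $C$ is backed
by an open case. Only $\halt$ can break this, by closing the last case
and leaving a token behind.

By Lemma~\ref{lem:paths}, Theorem~\ref{thm:undec} reduces to the next
statement.

\begin{proposition}
The net $\W$ is generalised sound iff $\M$ cannot reach the
configuration $\qtgt$ from the configuration $\qsrc$.
\end{proposition}

\begin{proof}
$\Rightarrow$) Suppose that $\M$ has a run $\sigma$ from $\qsrc$ to
$\qtgt$. It has as many increments as decrements, say $\ell$. In $\W$,
we have
\[
  (\ell + 1) \cdot i
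  \trans{\start} \qsrc + r + \ell \cdot i
  \trans{\sigma} \qtgt + r + \ell \cdot f
  \trans{\halt} \qsrc + (\ell + 1) \cdot f.
\]
Indeed, $i$ holds a token for each increment, and along $\sigma$ the
place $r$ holds one token more than the two counters together. At the
end, $i$ and $r$ are empty. From then on only zero-tests can fire, and
they keep a token in $Q$. So $\W$ is not $(\ell + 1)$-sound.

\medskip\noindent
$\Leftarrow$) Call a configuration \emph{valid} if $\M$ can reach it
from $\qsrc$, and suppose that $\qtgt$ is not valid. We claim that each
marking $m$ reachable from $k \cdot i$ satisfies:
\begin{equation}\label{eq:inv}
  m(C) \le m(r), \text{ and if equality holds, then $m|_C$ is zero or
  a valid configuration.} \tag{I}
\end{equation}
This is true of $k \cdot i$. Let $m$ satisfy~\eqref{eq:inv} and let
$m \trans{t} m'$.
\begin{itemize}
\item \emph{Case $t$ is an instruction.} The difference $m(r) - m(C)$
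  is unchanged, except that a zero-test raises it by the number of
  tokens it erases. So $m'(C) \le m'(r)$. If equality holds, then it
  held in $m$ and nothing was erased. Since $t$ consumes from $Q$, the
  vector $m|_C$ is then nonzero, hence valid, and $m'|_C$ is its
  successor under $t$ in $\M$.
\item \emph{Case $t = \abort$.} We have $m'|_C = 0$, so~\eqref{eq:inv}
  holds.
\item \emph{Case $t \in \{\start, \halt\}$.} We have $m'|_C = \qsrc$,
  which is valid, so we only need $m'(r) \ge 1$. This is clear for
  $\start$. If it failed for $\halt$, then
  $1 \le m(\qtgt) \le m(C) \le m(r) = 1$. Thus $m|_C = \qtgt$ would be
  valid by~\eqref{eq:inv}, a contradiction.
\end{itemize}
Now, from any marking reachable from $k \cdot i$, fire $\start$ until
$i$ is empty, and then $\abort$ until $r$ is empty. By~\eqref{eq:inv},
$C$ is empty as well, so the resulting marking is $k \cdot f$.
\end{proof}

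\section{In-between soundness from coverability}\label{sec:between}

A property of reset workflow nets is \emph{$k$-in-between} if every
generalised sound net has it, and every net that has it is up-to-$k$
sound. We will define one family $(\B_k)_{k \ge 1}$ that satisfies both
positive theorems of~\cite{BFHMO24}.

\begin{theorem}\label{thm:between}
For each $k \ge 1$, the property $\B_k$ is $k$-in-between. Given $k$
and a reset workflow net $\W$, one can decide in Ackermannian time
whether $\W$ satisfies $\B_k$.
\end{theorem}

\begin{theorem}\label{thm:upto}
From a reset workflow net $\W$, one can compute a number $K$,
Ackermannian in the size of $\W$, such that for every $k \ge K$, the
net $\W$ satisfies $\B_k$ iff it is up-to-$k$ sound.
\end{theorem}

After a preprocessing step (Section~\ref{ssec:red}), we define $\B_k$
(Section~\ref{ssec:def}). We show that it implies up-to-$k$ soundness
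(Section~\ref{ssec:suff}), and that its main condition follows from
up-to-$K$ soundness (Section~\ref{ssec:nec}). The theorems are derived
in Section~\ref{ssec:proofs}, and Section~\ref{ssec:hard} adds a lower
bound.

\subsection{Nonredundancy}\label{ssec:red}

Fix a reset workflow net $\W$. A transition $t$ is \emph{nonredundant}
if some multiple of $i$ can cover $\pre{t}$. Equivalently, one of the
minimal markings that can cover $\pre{t}$ is a multiple of $i$. By
Fact~\ref{fact:cover}, we can compute in Ackermannian time the
nonredundant transitions, and a number $n \ge 1$ such that $n \cdot i$
can cover $\pre{t}$ for each of them.

We delete all other transitions. \emph{From now on, $T$ is the set of
nonredundant transitions, and runs and covering refer to $T$.} The runs
from the markings $k \cdot i$ are unchanged, and so is $k$-soundness.
Condition (W2) may be lost, but we only use that each transition has an
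input place and an output place.

\subsection{The state equation of stable places}\label{ssec:def}

A place is \emph{stable} if no transition of $T$ resets it. Let $S$ be
the set of stable places, and note that $f \in S$. On $S$, a transition
$t$ has the constant effect $\delta_t = \post{t}|_S - \pre{t}|_S$. A
\emph{solution} is a triple $(j, y, m) \in \N \times \N^T \times \N^S$
such that
\[
  m = (j \cdot i)|_S + \sum_{t \in T} y(t) \cdot \delta_t.
\]
Each run $j \cdot i \trans{\sigma} a$ gives a solution $(j, y, a|_S)$,
where $y(t)$ counts the occurrences of $t$ in $\sigma$. Let
\[
  h = (|T| + 3)^{|P|}
  \qquad\text{and}\qquad
  K = n \cdot (h + |T|).
\]
A solution is \emph{small} if $j + |y| \le h$. Solutions are defined by
$|S|$ homogeneous equations in $(j, y, m)$. Each equation has at most
$|T| + 2$ nonzero coefficients, all equal to $\pm 1$. So, by
Fact~\ref{fact:pottier}, \emph{every solution is a sum of small
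solutions}.

\begin{definition}
The net $\W$ satisfies $\B_k$ if
\begin{enumerate}
\item[(a)] for every small solution $(j, y, m)$, the marking $m$ can
  cover $j \cdot f$; and
\item[(b)] for all $1 \le j \le k$ and $p \in P$, the marking
  $j \cdot i$ cannot cover $j \cdot f + p$.
\end{enumerate}
\end{definition}

\begin{example}
In Example~\ref{ex:small}, we have $S = \{i, f\}$ and
$\delta_{t_1} = -i$. Thus $(1, t_1, 0)$ is a small solution. As the
zero marking cannot cover $f$, condition (a) fails.
\end{example}

\subsection{The property implies soundness}\label{ssec:suff}

\begin{proposition}\label{prop:sufficient}
If $\W$ satisfies $\B_k$, then it is up-to-$k$ sound.
\end{proposition}

\begin{proof}
Suppose that $m, m' \in \N^S$ can cover $j \cdot f$ and $j' \cdot f$
respectively. Both $m'$ and $j \cdot f$ lie on stable places. So,
by~\eqref{eq:add}, $m + m'$ can cover $j \cdot f + m'$, which can cover
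$(j + j') \cdot f$. As every solution is a sum of small ones, (a)
therefore holds for all solutions.

Let $1 \le j \le k$ and $j \cdot i \trans{*} a$. This run gives a
solution $(j, y, a|_S)$, so $a|_S$ can cover $j \cdot f$. Since
$a \ge a|_S$, we get $a \trans{*} a'$ for some $a' \ge j \cdot f$. By
(b), $a' = j \cdot f$.
\end{proof}

\subsection{Sound nets complete their small solutions}\label{ssec:nec}

The marking $m$ of a solution need not be reachable. We will obtain it
as the difference of two reachable markings on $S$. For the first, we
use fresh cases to enable each transition counted by $y$. For the
second, we also fire these transitions.

\begin{proposition}\label{prop:necessary}
If $\W$ is up-to-$K$ sound, then $m \trans{*} j \cdot f$ for every
small solution $(j, y, m)$. In particular, \textup{(a)} holds.
\end{proposition}

\begin{proof}
By the choice of $n$, we can fix for each $t \in T$ a run
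\[
  n \cdot i \trans{\sigma_t} a_t \trans{t} b_t.
\]
Note that $b_t|_S = a_t|_S + \delta_t$.

\medskip\noindent
\emph{Step 1: runs can be concatenated.}
We first show that $i$ is stable. If $t$ resets $i$,
then~\eqref{eq:add} gives $(n + 1) \cdot i \trans{\sigma_t t} b_t$. As
$n + 1 \le K$, it follows that $b_t \trans{*} (n + 1) \cdot f$. Thus
$n \cdot i \trans{*} (n + 1) \cdot f$, which contradicts $n$-soundness.

Consequently, by~\eqref{eq:add}, any two runs
$\ell \cdot i \trans{\sigma} a$ and $\ell' \cdot i \trans{\sigma'} a'$
have a \emph{concatenation}
\[
  (\ell + \ell') \cdot i
  \trans{\sigma} a + \ell' \cdot i
  \trans{\sigma'} a'',
  \qquad\text{where } a''|_S = a|_S + a'|_S.
\]

\noindent
\emph{Step 2: unstable places can be emptied.}
Let $z = n \cdot |T| \le K$. Concatenate the runs $\sigma_t t$ for all
$t \in T$, and extend the result by $z$-soundness to a run
$z \cdot i \trans{\zeta} z \cdot f$. Every transition occurs in
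$\zeta$, so $P \setminus R(\zeta) = S$. By~\eqref{eq:add}, for all
$\ell$ and $a$,
\begin{equation}\label{eq:clean}
  \ell \cdot i \trans{*} a
  \quad\Longrightarrow\quad
  (\ell + z) \cdot i \trans{*} a + z \cdot i
  \trans{\zeta} a|_S + z \cdot f.
\end{equation}

\noindent
\emph{Step 3: two runs differ by $m$.}
Let $(j, y, m)$ be a small solution. Put $\ell = n \cdot |y|$ and
$v = \sum_{t \in T} y(t) \cdot a_t|_S$, and observe that
$j + \ell + z \le K$. Concatenate $y(t)$ copies of $\sigma_t$ for each
$t$, and apply~\eqref{eq:clean}. This gives
\begin{equation}\label{eq:first}
  (\ell + z) \cdot i \trans{*} v + z \cdot f.
\end{equation}
Now concatenate the empty run from $j \cdot i$ with $y(t)$ copies of
$\sigma_t t$ for each $t$. On $S$, the marking reached equals
$j \cdot i + \sum_{t} y(t) \cdot (a_t|_S + \delta_t) = m + v$.
So~\eqref{eq:clean} gives
\begin{equation}\label{eq:second}
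  (j + \ell + z) \cdot i \trans{*} m + v + z \cdot f.
\end{equation}
From~\eqref{eq:first} and~\eqref{eq:cancel}, we get
$v \trans{*} \ell \cdot f$. Since $m + z \cdot f$ lies on stable
places, \eqref{eq:add} lets us append this run to~\eqref{eq:second}:
\[
  (j + \ell + z) \cdot i \trans{*} m + (\ell + z) \cdot f.
\]
A second use of~\eqref{eq:cancel} yields $m \trans{*} j \cdot f$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:between}
  and~\ref{thm:upto}}\label{ssec:proofs}

We first check that up-to-$k$ soundness implies (b). Suppose that
$j \le k$ and $j \cdot i \trans{*} a \ge j \cdot f + p$. By
$j$-soundness, a nonempty run leads from $a$ to $j \cdot f$. Its last
transition produces a token, which must be in $f$. As $a(f) \ge j$, the
run ends with more than $j$ tokens in $f$, a contradiction.

Together with Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient}, this shows that
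\[
  \W \text{ is up-to-}{\max(k, K)} \text{ sound}
  \;\Longrightarrow\;
  \W \text{ satisfies } \B_k
  \;\Longrightarrow\;
  \W \text{ is up-to-}k \text{ sound}.
\]
Hence $\B_k$ is $k$-in-between, and it coincides with up-to-$k$
soundness when $k \ge K$. The number $K = n \cdot (h + |T|)$ is
computable and Ackermannian because $n$ is.

It remains to decide $\B_k$. After the preprocessing of
Section~\ref{ssec:red}, we list the small solutions by trying all pairs
$(j, y)$ with $j + |y| \le h$. Conditions (a) and (b) then amount to at
most $(h + 1)^{|T| + 1} + k \cdot |P|$ coverability queries, whose
markings have entries at most $\max(h, k + 1)$. By
Fact~\ref{fact:cover}, all of them can be answered in Ackermannian
time. This proves both theorems. \qed

\subsection{The Ackermannian cost is unavoidable}\label{ssec:hard}

The following complement is not needed for the theorems above.

\begin{proposition}\label{prop:hard}
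For each $k \ge 1$, every $k$-in-between property is Ackermann-hard.
\end{proposition}

\begin{proof}
Consider machines with arbitrarily many counters, whose instructions
increment, decrement or reset a counter. It is Ackermann-hard to decide
whether such a machine, started in state $\qsrc$ with zero counters,
can visit state $\qtgt$. This is the control-state form of coverability
for reset nets~\cite{Sch10,Sch16}.

Let $C$ be the set of states and counters. We build a net with places
$C \cup \{i, r, f\}$. Each instruction becomes the transition that
performs it on $C$ and leaves $i, r, f$ alone. We add $\start$ and
$\abort$ from Section~\ref{sec:undec}, and a transition $\mathsf{leak}$
that consumes $\qtgt$ and produces $f$. Then we apply
Lemma~\ref{lem:paths}.

If some run $\sigma$ of the machine ends in state $\qtgt$, then the
sequence $\start\ \sigma\ \mathsf{leak}\ \abort$ leads from $i$ to
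$2 \cdot f$, so the net is not $1$-sound. Otherwise, along any run from
a marking $j \cdot i$, the content of $C$ is zero or a reachable
configuration, and $\mathsf{leak}$ never fires. Moreover, $C$ is empty
whenever $r$ is: only $\abort$ consumes from $r$, and only $\start$ can
mark an empty $C$. Thus, firing $\start$ and then $\abort$ as long as
possible always leads to $j \cdot f$, so the net is generalised sound.
Any $k$-in-between property distinguishes the two situations.
\end{proof}

\section{Conclusion}

We have reproved the main results of~\cite{BFHMO24} by short arguments.
Undecidability comes from tying the counters of a Minsky machine to the
cases of a workflow. In-between soundness comes from the additivity of
covering on stable places.

The proofs also give a characterisation: a reset workflow net is
generalised sound iff it satisfies (a), and satisfies (b) for all $k$.
Since (a) is decidable and independent of $k$, undecidability is due
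entirely to the quantification over $k$ in (b). This agrees with a
remark made in~\cite{BFHMO24}.

\subsection{Future work}

Proposition~\ref{prop:hard} rules out faster in-between properties in
general, but not on restricted classes. For example, coverability is
PSPACE-complete for acyclic workflow nets with resets~\cite{CCHMS23},
and it would be interesting to determine the cost of $\B_k$ there.
Since $\B_k$ consists of coverability queries, one could also try it on
real process models with existing coverability tools.

\end{document}
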